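\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\moniker}[1]{{\em (#1)}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\type}[1]{\mathsf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title[Periodic Abelian Networks]{Periodic Abelian Networks: Halting On All Inputs Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a periodic abelian network on the square grid $\Z^2$ halts on all inputs. In dimension three the same is true of toppling networks, and it is undecidable whether a periodic background for the ordinary sandpile is robust.
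\end{abstract}

\maketitle

\section{Introduction}

The processors of an abelian network exchange letters under commutativity axioms that make the outcome independent of the schedule \cite{Dha99,BL16a}. For a finite network, halting on \emph{all} inputs is a matter of linear algebra: Bond and Levine \cite{BL16b} proved that it holds exactly when the production matrix has spectral radius less than $1$.

A periodic network on $\Z^d$ is also described by finite data, so one may hope for an effective criterion here too. Halting now means that each processor handles only finitely many letters. Bond and Levine close their paper by asking whether halting on all inputs is decidable for periodic toppling networks on $\Z^2$. Levine \cite{Lev} asks the same about the ordinary sandpile.

The known results concern a \emph{given} input. Cairns \cite{Cai15} proved that halting is undecidable for a periodic sandpile on $\Z^3$ with a prescribed finite set of added chips, and she observed that her circuits can run on $\Z^2$ if some vertices carry two kinds of letter. For the sandpile on $\Z^2$, Lupercio \cite{Lup26} showed that one can decide whether a given site topples.

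Cairns's theorem is quoted in \cite{BL16b} as the three-dimensional analogue of the question posed there, but the quantifier over inputs changes the problem. For monotone binary cellular automata, for instance, it is undecidable whether a given finite island is erased, and yet a criterion of Toom decides in every dimension whether all finite islands are erased (see \cite{Gac23}). The difficulty is that a large input turns on every wire in a large region. It starts many translates of a computation at once, with both truth values on each wire, and a simulation by circuits does not survive this.

In this paper we prove that the following questions are undecidable.
\begin{enumerate}
\item Does a given periodic abelian network on the square grid $\Z^2$ halt on all inputs? (Theorem~\ref{t.plane})
\item Does a given periodic toppling network on $\Z^3$ halt on all inputs? (Theorem~\ref{t.toppling})
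\item Is a given periodic background for the sandpile on $\Z^d$ \emph{robust}, in the sense of Fey, Levine and Peres \cite{FLP10}? Here $d \geq 3$ is fixed. (Theorem~\ref{t.sandpile})
\end{enumerate}
The networks in (1) depart from toppling networks in just two ways: wires may cross, and some vertices topple only once. Thus the question of Bond and Levine has a negative answer if these two features are allowed, or if the dimension is raised by one. We do not settle it for pure toppling networks on the square grid.

The two dimensions require different ideas. In $\Z^2$ the machine runs in the last digits of exponentially large letter counts, and it is restarted at each corner of an infinite staircase. A reflection symmetry lets us evaluate exactly the total effect of a computation on its corner. The corners stop moving if and only if the machine halts. In $\Z^3$ the machine is run geometrically at every scale, so that the blur caused by the input is eventually negligible.

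The geometric simulation is a monotone version of the signal machines of Durand-Lose \cite{DL04}. That a nonhalting machine can be detected by its exhausting any finite precision is an idea of Asarin and Bouajjani \cite{AB01}. The wires and diodes in our sandpiles are those of Moore and Nilsson \cite{MN99} and Cairns \cite{Cai15}.

\subsection*{Outline}
Section~\ref{s.background} recalls the least action principle and translates systems of inequalities into networks. Section~\ref{s.plane} treats dimension two.

In Section~\ref{s.rules} we build a growth rule on $\Z^3$ under which every finite seed stays finite if and only if a given machine halts. In Section~\ref{s.sand} we transfer this to sandpiles and toppling networks. These two sections are independent of Section~\ref{s.plane}.

Section~\ref{s.concluding} lists some open questions.

\section{Mathematical background}
\label{s.background}

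\subsection{Least action}

We need only three kinds of abelian processor, and we call their letters \emph{chips}. Write $\N=\{0,1,\ldots\}$ and $[n] = \min(n,1)$.

A \emph{toppling vertex} $v$ has a threshold $r_v \geq 1$ and an initial state $0 \leq q_v < r_v$. After processing $n$ chips it has toppled $f_v(n) = \floor{(n+q_v)/r_v}$ times. A \emph{one-shot vertex} has $f_v(n) = [n]$. In both cases each toppling of $v$ sends $c_{vw} \in \N$ chips to each neighbor $w$. A \emph{crossing} has two letters and acts as two independent toppling vertices of threshold $1$ at the same site; we count it as two vertices. A \emph{toppling network} has only toppling vertices. A network on $\Z^d$ is \emph{periodic} if all these data are invariant under a sublattice of full rank.

An \emph{input} is a finitely supported function $\xi$ from the vertices to $\N$. An \emph{execution} is a finite or infinite sequence of steps, each of which processes a chip that is present. The network \emph{halts on $\xi$} if in every execution each vertex processes only finitely many chips. The following lemma is standard \cite{FLP10,BL16a}.

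\begin{lemma}\label{l.least}
\moniker{Least Action}
A network halts on $\xi$ if and only if there is an $\N$-valued function $u$ such that
\begin{equation}\label{e.least}
u(w) \geq f_w\Big(\xi(w) + \sum_v c_{vw} u(v)\Big) \qquad \text{for all } w.
\end{equation}
In this case no vertex $w$ topples more than $u(w)$ times.
\end{lemma}

\begin{proof}
If \eqref{e.least} holds, then the first toppling in excess of $u$ would need more chips than its vertex has received. So there is no such toppling, and each vertex receives finitely many chips. Conversely, proceed in rounds, processing in each round all chips present at its start. If the network halts, then the resulting toppling counts are finite and satisfy \eqref{e.least} with equality.
\end{proof}

\subsection{Systems of inequalities}

A \emph{formula} is an expression built from variables using finitely many sums and applications of the functions $[n]$ and $\floor{(n+q)/r}$, where $0 \leq q<r$. Every formula is nondecreasing in each variable. As in \cite{HLW15}, a nondecreasing function $f:\N \to \N$ with $f(0)=0$ and $f(n+p)=f(n)+f(p)$ is given by a formula:
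\begin{equation}\label{e.floors}
f(n) = \sum_{j=0}^{p-1} \big(f(p-j)-f(p-j-1)\big) \floor{\frac{n+j}{p}}.
\end{equation}

\begin{definition}
A \emph{system} is a finite list of unknowns $Y : \Z^2 \to \N$, together with a formula $F_Y(z)$ for each of them, whose variables are values of the unknowns at fixed offsets from $z$. An \emph{input} is a list $X$ of finitely supported functions $X_Y : \Z^2 \to \N$. A \emph{solution} for $X$ is a choice of the unknowns such that $Y(z) \geq X_Y(z) + F_Y(z)$ for all $Y$ and $z$.
\end{definition}

\begin{lemma}\label{l.system}
\moniker{Systems As Networks}
From a system one can compute a periodic network on the square grid, made of toppling vertices, one-shot vertices and crossings, which halts on all inputs if and only if the system has a solution for every input. The crossings can be omitted if diagonal edges are allowed.
\end{lemma}

\begin{proof}
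For each pair $(Y,z)$ take a \emph{principal} vertex of threshold $1$. Feed it from a tree of vertices that evaluates $F_Y(z)$, in which a sum is a vertex of threshold $1$ with two incoming edges. Distribute the output of each principal vertex to the leaves that use it by a binary tree of vertices of threshold $1$. The result is a periodic directed graph of degree at most $3$.

Draw this graph periodically in the plane, using axis-parallel polygonal edges with rational corners. In general position the edges meet only at their endpoints and at transversal double points. Rescale so that the drawing lies on the square grid. Double points become crossings, the other interior lattice points of edges become vertices of threshold $1$, and unused sites send nothing. If diagonals are allowed, then after a further rescaling a crossing at the origin can be replaced by the two disjoint paths
\[ (-1,0),(0,0),(1,1),(2,0) \qquad\text{and}\qquad (0,-1),(1,0),(0,1). \]

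For an input supported on the principal vertices, any function satisfying \eqref{e.least} restricts to a solution of the system. For the converse, let $\xi$ be any input. Directed paths avoiding the principal vertices have bounded length, and $f_v(n+k) \leq f_v(n)+k$ for all $v$. Hence $\xi$ increases the number of chips delivered to only finitely many principal vertices, by amounts that are bounded independently of the principal counts. Let $X$ list these bounds. A solution for $X$, extended to the other vertices by equality in \eqref{e.least}, satisfies \eqref{e.least} everywhere.
\end{proof}

\subsection{Machines}
\label{s.machines}

In Section~\ref{s.plane} we reduce from the halting problem for a Turing machine started on a blank tape. Encode each cell, together with the state of the head if it is there, by a \emph{symbol} in $\{1,\ldots,m-1\}$. A step of the machine is then given by a local rule $\phi(a,b,c)$, which takes values in $\{1,\ldots,m-1\}$. Extend $\phi$ to the extra symbol $0$ as follows: $\phi(0,0,\text{blank})$ is a blank cell holding the head in its initial state, and $\phi$ is blank on all other triples containing $0$. A \emph{halting symbol} is one that holds the head in a halting state.

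In Section~\ref{s.rules} we use a machine with counters $c_1,c_2,c_3$, initially $0$, and initial state $q_0$. Each nonhalting state $q$ specifies increments $\epsilon_i(q) \in \{-1,0,1\}$ with $\epsilon_3(q)=1$, an index $i(q) \in \{1,2\}$, and two successors $q^0,q^+$. In one step the machine adds $\epsilon_i(q)$ to each $c_i$, and moves to $q^0$ or $q^+$ according as the old value of $c_{i(q)}$ was zero or positive. The counters never become negative. A two-counter machine takes this form when its tests and decrements are made separate steps, so halting is undecidable \cite{Min67}.

\section{Undecidability in dimension two}
\label{s.plane}

Fix a Turing machine. We define a system with seven unknowns $U,V,B,C,P,D,Q$. In displayed inequalities the input term is left implicit.

Write $z=(x,y)$, and call a row \emph{deeper} if it has larger $y$. The \emph{predecessors} of $z$ are the sites $z-e_2+ie_1$ for $i=-1,0,1$. The value of a function $Y$ at these sites is denoted $Y_i$. The \emph{backward cone} of $z$ is $\{(x',y') : |x'-x| \leq y-y'\}$.

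\subsection{The field}

Let $M=m^4$. Set $\rho(n) = \phi(a,b,c)$ if $n \equiv a+bm+cm^2+m^3 \pmod M$ with $0 \leq a,b,c<m$, and $\rho(n)=0$ otherwise. Let $\eta(n)$ be $1$ if $\rho(n)$ is a halting symbol and $0$ otherwise. Since $0 \leq \rho+\eta \leq M$, the functions
\[ f^+(n) = Mn+\rho(n), \qquad f^-(n) = Mn-\rho(n)-\eta(n) \]
are nondecreasing. By \eqref{e.floors} they are given by formulas. Put
\[ n(z) = U_{-1}+mU_0+m^2U_1+m^3[Q(z)]. \]
The first two inequalities of the system are
\begin{equation}\label{e.UV}
\begin{aligned}
U(z) &\geq f^+(n(z)), \\
V(z) &\geq f^-(n(z)) + 2M\big( (m^2-1)U_{-1}+(m^2-m)U_0+m^2(V_{-1}+V_0+V_1)\big).
\end{aligned}
\end{equation}
The purpose of $V$ is to cancel the digit $\rho$. Indeed, with $W=U+V$ and $\lambda=2m^6$ and $\sigma = \lambda m$, the two right sides add up to
\begin{equation}\label{e.W}
\lambda(W_{-1}+W_0+W_1) + \sigma [Q(z)] - \eta(z),
\end{equation}
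where $\eta(z)$ abbreviates $\eta(n(z))$. So $W$ obeys a linear recursion, except that it loses one unit at each halting symbol.

Suppose that $S \subset \Z^2$ meets every backward cone in a finite set, and put $[Q]=\one_S$. Define $U=V=0$ at each site whose backward cone misses both $S$ and the input. Define them elsewhere by equality in \eqref{e.UV}, with the input included; the recursion for each value is finite. We call $(U,V)$ the \emph{field of $S$}. Its value at $z$ depends only on the data in the backward cone of $z$.

If this cone contains no input, then by induction $U(z) \bmod M$ is a symbol. It is $0$ for $z \notin S$, and for $z \in S$ it is obtained by applying $\phi$ to the symbols of the predecessors. Consider in particular the \emph{corner}
\[ S_0 = \{(x,0) : x \geq 0\} \cup \{(x,y) : y \geq 1\}. \]
In the field of $S_0$ with no input, row $0$ holds $0$ for $x<0$ and blanks for $x \geq 0$. Hence row $1$ is a blank tape with the head at $x=-1$, and the deeper rows are the successive configurations of the machine.

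Let $G(x,k)$ be the coefficient of $t^x$ in $\lambda^k(t^{-1}+1+t)^k$ for $k \geq 0$, and let $G(x,k)=0$ for $k<0$. Then $G$ is even in $x$, it is positive exactly when $|x| \leq k$, and $\sum_x G(x,k) = \gamma^k$ for $k \geq 0$, where $\gamma=3\lambda$. By \eqref{e.W}, the field of $S$ satisfies
\begin{equation}\label{e.conv}
W(z) = \sum_{z'} G(z-z')\, \big(\sigma \one_S + X_U + X_V - \eta\big)(z').
\end{equation}

\subsection{Reading the field}

Let $K=2\gamma$ and $A(z) = (K-1)(W(z)+W(z+e_1))$. The third inequality is
\begin{equation}\label{e.B}
B(z) \geq A(z) + \floor{B(z+e_2)/K}.
\end{equation}
Nested floors lose nothing: for an integer $a$ and a real $t$ we have $a+\floor{\floor{t}/K} = \floor{a+t/K}$. So if we put
\[ b(z) = \sum_{k \geq 0} K^{-k} (A+X_B)(z+ke_2), \]
then any solution of \eqref{e.B} is at least the floor of every partial sum of $b(z)$. If $b$ is finite everywhere, then $B=\floor{b}$ is a solution.

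Let $o=(-1,0)$ be the site that would extend the top row of $S_0$. By \eqref{e.conv}, a unit source at $z$ contributes to $b(o)$ the \emph{weight}
\[ J(z) = (K-1) \sum_{k \geq 0} K^{-k} \big( G(o+ke_2-z) + G(o+e_1+ke_2-z) \big) > 0. \]
Write $J(S) = \sum_{z \in S} J(z)$. For $\ell \geq 2$ define the \emph{staircase}
\[ Z_\ell = \{(x,-j) : j \geq 1,\ x \geq \ell j\}. \]

\begin{lemma}\label{l.weights}
\moniker{Weights}
\begin{enumerate}
\item[(i)] Every row has finite weight, equal to $4(K-1)K^{-y}$ for a row $y \geq 0$.
\item[(ii)] $J(S_0) = 2(K+1)$.
\item[(iii)] If $2^{\ell-1}>\gamma$, then every translate of $Z_\ell$ has finite weight. Moreover $J(Z_\ell) \to 0$ as $\ell \to \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Row $y$ has weight $2(K-1)\sum_{k \geq \max(0,y)} K^{-k}\gamma^{k-y}$, which gives (i).

Since $G$ is even in $x$, we have $J(x,y)=J(-1-x,y)$. Thus the half-line $x \geq 0$ carries exactly half the weight of row $0$, namely $2(K-1)$. The deeper rows have total weight $4$. This proves (ii).

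For a site $(x,-j)$ with $x \geq \ell j$, the terms of $J$ vanish unless $k+j \geq \ell j$. So row $-j$ of $Z_\ell$ has weight at most
\[ 2(K-1) \sum_{k \geq (\ell-1)j} K^{-k}\gamma^{k+j} = 4(K-1)(\gamma 2^{1-\ell})^j. \]
A translation changes this bound by a constant factor. Summing over $j$ gives (iii).
\end{proof}

\subsection{The front}

Let $\theta = \sigma J(S_0) = 2\sigma(K+1)$. This integer is the value of $b(o)$ in the field of $S_0$ with no input, provided that the machine never halts. The remaining inequalities are
\begin{align*}
C(z) &\geq C(z-e_1) + [C(z-e_1)], \\
P(z) &\geq [\,C(z)+P(z-e_1)+P(z+e_1)+P(z-e_2)\,], \\
D(z) &\geq \floor{(C(z)+D(z+e_2))/2}, \\
Q(z) &\geq \Big[\, P(z)+D(z)+\big\lfloor \big([Q(z+e_1)]+[Q(z+e_2)]+[\floor{B(z)/\theta}]\big)/3 \big\rfloor \Big].
\end{align*}
In words, $C$ counts along a row, $P$ fills a half-plane, and $D$ fills the region on the deep side of a logarithmic curve. The support of $Q$ contains both regions. It also gains each site $z$ for which $z+e_1$ and $z+e_2$ already belong to it and $B(z) \geq \theta$.

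\begin{lemma}\label{l.nonhalting}
If the machine does not halt, then the system has no solution for the input consisting of one chip at $C(0,0)$.
\end{lemma}

\begin{proof}
Suppose there is a solution, and let $S=\{Q>0\}$. For $x,j \geq 0$ we have $C(x,0) \geq x+1$ and $D(x,-j) \geq \floor{(x+1)/2^{j+1}}$. Also $P \geq 1$ on the rows $y \geq 0$. Hence $S$ contains these rows, and it contains a right half-line in every row.

We claim that $S=\Z^2$. If not, take the deepest row not contained in $S$, and translate its rightmost missing site to $o$. The translated functions still form a solution for the zero input. Now $S$ contains $S_0$, and it also contains some site $z_1$ in row $-1$.

Let $(U^0,V^0)$ be the field of $S_0$ with no input, and let $W^0=U^0+V^0$. This field vanishes for $y<0$ and has no halting symbol. Since formulas are nondecreasing, induction on $y$ gives $U \geq U^0$ and $V \geq V^0$. By \eqref{e.W},
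\[ W(z)-W^0(z) \geq \lambda \sum_{i=-1}^1 (W_i-W^0_i) + \sigma \one_{S \setminus S_0}(z) - 1. \]
Every term on the right other than $-1$ is nonnegative. So $W>W^0$ at $z_1$, and this strict inequality passes from a predecessor of $z$ to $z$. In particular it holds at $o+ke_2$ for all large $k$.

It follows that some partial sum of $b(o)$ exceeds $\theta$, so $B(o) \geq \theta$. As $o+e_1$ and $o+e_2$ lie in $S$, we get $Q(o) \geq 1$. This contradiction proves the claim.

Finally, let $z$ minimize $W$. Since $z \in S$, \eqref{e.W} gives $W(z) \geq 3\lambda W(z)+\sigma-1 > W(z)$, which is absurd.
\end{proof}

\begin{lemma}\label{l.halting}
If the machine halts, then the system has a solution for every input.
\end{lemma}

\begin{proof}
The field of $S_0$ has a halting symbol at some site $h=(x_h,T)$ with $|x_h| \leq T$. Using Lemma~\ref{l.weights}(iii), fix $\ell \geq 2T+2$ such that $2^{\ell-1}>\gamma$ and
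\begin{equation}\label{e.ell}
\sigma J(Z_\ell) < J(h)/2.
\end{equation}
Let the input $X$ have at most $N$ chips, all in $[-N,N]^2$. For an integer $L>N+T$, to be taken large, let
\[ S = \{y \geq -L\} \cup (Z_\ell - Le_2). \]
Set $P = X_P+\one_{\{y \geq -N\}}$ and $Q = X_Q+\one_S$, so that $[Q]=\one_S$. Define $C$ and $D$ by equality, taking $C=0$ for $x<-N$ and $D=0$ for $y>N$. Let $(U,V)$ be the field of $S$ with input $X$. By \eqref{e.conv} and Lemma~\ref{l.weights}(i),(iii), the function $b$ is finite everywhere, so we may set $B=\floor{b}$.

Since $C$ vanishes for $|y|>N$, all the inequalities hold except possibly the one for $Q$. It remains to show that the right side of that inequality vanishes at each $z \notin S$.

Certainly $P(z)=0$. In a column $x<-N$ we have $D=0$. In a column $x \geq -N$ we have $C \leq x+2N$ and hence $D \leq x+4N$. For $y<-N$ the value of $D$ is at least halved each time $y$ decreases, so
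\[ D(x,-L-j) \leq (x+4N)\,2^{N-L-j}. \]
For large $L$ this is less than $1$ whenever $j \geq 1$ and $x<\ell j$. Thus $D(z)=0$.

The last term matters only if $z+e_1 \in S$, that is, if $z=(\ell j-1,-L-j)$ for some $j \geq 1$. Translate this site to $o$. Then $S \subset S_0 \cup Z_\ell$, and $S$ contains all sites of $S_0$ with $x \geq -\ell$. The input now lies in the rows $y \geq L-N>T$.

A site $(x,y)$ in the backward cone of $h$ has $y \leq T$ and $|x| \leq 2T-y$. Since $\ell \geq 2T+2$, this cone misses $Z_\ell$ and meets $S_0$ only where $x \geq -\ell$. So it contains no input, and on it $S$ agrees with $S_0$. Therefore $\eta(h)=1$. Discarding the other terms $-\eta$ in \eqref{e.conv}, we obtain
\[ b(o) \leq \theta + \sigma J(Z_\ell) - J(h) + 4(K-1)K^{N-L}N. \]
The last term bounds the contribution of $X_U$, $X_V$ and $X_B$, by Lemma~\ref{l.weights}(i). By \eqref{e.ell}, the right side is less than $\theta$ for large $L$, independently of $j$. So $B(z)<\theta$, as required.
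\end{proof}

Combining Lemmas~\ref{l.system}, \ref{l.nonhalting} and~\ref{l.halting} gives our first result.

\begin{theorem}\label{t.plane}
\moniker{Undecidability In The Plane}
No algorithm decides whether a periodic abelian network on the square grid $\Z^2$ halts on all inputs. This remains true for networks made of toppling vertices, one-shot vertices and crossings. If diagonal edges are allowed, it is true for networks made of toppling and one-shot vertices alone.
\end{theorem}

\section{Growth rules in dimension three}
\label{s.rules}

\begin{definition}
A \emph{rule set} consists of finitely many \emph{types} and finitely many translation invariant rules, each of the form: if certain types are present at certain offsets from $z \in \Z^3$, then a certain type is present at a certain offset from $z$. Each rule has between one and three premises. A set of pairs (type, site) is \emph{closed} if it obeys all the rules. The rule set is \emph{bounded} if every finite set has finite closure.
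\end{definition}

Fix a counter machine as in \S\ref{s.machines}, and write $z=(x,s,y)$. Each plane $y=R$ will run the machine inside the triangle
\[ \Delta_R = \{(x,s) : 0 \leq x \leq s \leq R\}. \]
A run that reaches the limit of its precision raises an alarm, which permits later planes to start. In the rules below, all types are at the site $z$ unless another site is named.

\subsection{The frame}

The \emph{frame} consists of the types $\type{Base}$, $\type{Left}$ and $\type{Right}$. Together with two more types $\type{Fuel}$ and $\type{Permit}$, they obey the following rules.
\begin{enumerate}
\item[(F1)] $\type{Base}$ and $\type{Permit}$ give $\type{Base}$ at $z+(0,1,1)$ and at $z+(1,1,1)$.\\
$\type{Left}$ and $\type{Permit}$ give $\type{Left}$ at $z+(0,1,1)$.\\
$\type{Right}$ and $\type{Permit}$ give $\type{Right}$ at $z+(1,1,1)$.
\item[(F2)] $\type{Base}$ gives $\type{Fuel}$.\\
$\type{Fuel}$ at both $z$ and $z+(1,0,0)$ gives $\type{Fuel}$ at $z-(0,1,0)$.
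\item[(F3)] $\type{Permit}$ and $\type{Fuel}$ give $\type{Permit}$ at $z+(a,b+1,b)$, for all integers $0 \leq b \leq 15$ and $0 \leq a \leq b+1$.
\end{enumerate}
Say that the plane $y=R$ is \emph{framed} if $\type{Base}$ is present at $(x,R,R)$ for $0 \leq x \leq R$, and $\type{Left}$ at $(0,R,R)$, and $\type{Right}$ at $(R,R,R)$. By (F2), $\type{Fuel}$ fills the triangle $\Delta_R$ in a framed plane.

\subsection{Tokens and signals}

All remaining rules act within a plane, so we omit the coordinate $y$. There is a \emph{token} type $\type{T}_q$ for each state $q$, and a token type $\type{X}_i$ for each counter. The \emph{height} of a token is its coordinate $s$.

A \emph{signal} is a type with a direction $e \in \Z^2$ and the following rule: the signal and $\type{Fuel}$ give the same signal at $z+e$. Our signals are listed below. Here $\tau$ ranges over the token types, $\mu \in \{1,2,3,5\}$, and $\nu \in \{1,2,3\}$.
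\[
\begin{array}{lll}
\text{signal} & \text{direction} & \text{given by} \\ \hline
\type{axis} & (0,-1) & \type{Left} \\
\type{wall} & (-1,-1) & \type{Right} \\
\type{probe}(\tau,\nu) & (1,-\nu) & \tau \\
\type{out}(\tau,\mu) & (1,-\mu) & \text{(M0)--(M3) below} \\
\type{back}(\tau,\mu) & (-8,\mu-7) & \type{out}(\tau,\mu) \text{ and } \type{wall} \\
\type{alarm} & (0,-1) & \text{(M4) below}
\end{array}
\]
In addition, $\type{back}(\tau,\mu)$ and $\type{axis}$ give the token $\tau$, and $\type{alarm}$ gives $\type{Permit}$. The machine enters through the following rules, where $q$ ranges over the nonhalting states and $i$ over the counters.
\begin{enumerate}
\item[(M0)] $\type{Left}$ gives $\type{out}(\type{T}_{q_0},1)$, and $\type{Right}$ gives $\type{out}(\type{X}_i,1)$.
\item[(M1)] $\type{probe}(\type{T}_q,1)$ and $\type{probe}(\type{X}_i,3)$ give $\type{out}(\type{X}_i,\mu)$, where $\mu=2,3,5$ according as $\epsilon_i(q)=1,0,-1$.
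\item[(M2)] $\type{probe}(\type{T}_q,1)$ and $\type{probe}(\type{X}_{i(q)},2)$ give $\type{out}(\type{T}_{q^+},1)$.
\item[(M3)] $\type{probe}(\type{T}_q,1)$, $\type{probe}(\type{X}_{i(q)},3)$ and $\type{wall}$ give $\type{out}(\type{T}_{q^0},1)$.
\item[(M4)] $\type{T}_q$ at $z$ and $\type{X}_3$ at $z+(0,12)$ give $\type{alarm}$ at $z$.
\end{enumerate}

Let $q_j$ and $c_i(j)$ be the state and the counters after $j$ steps, and let $u_j = R/8^{j+1}$. The \emph{ideal tokens of round $j$} in the plane $y=R$ are
\[ \type{T}_{q_j} \text{ at } (0,u_j), \qquad \type{X}_i \text{ at } \big(0,\,u_j(1+2^{-c_i(j)})\big) \quad (i=1,2,3). \]

\begin{lemma}\label{l.run}
\moniker{Exact Runs}
Suppose the machine does not halt, and let $R=96 \cdot 16^k$ with $k \in \N$. A closed set in which the plane $y=R$ is framed contains $\type{Permit}$ at $(0,0,R)$.
\end{lemma}

\begin{proof}
The signals $\type{axis}$ and $\type{wall}$ cover the sides $x=0$ and $x=s$ of $\Delta_R$. Suppose that $\type{out}(\tau,\mu)$ is present at $(x,s) \in \Delta_R$, and that $w=(s+\mu x)/(1+\mu)$ is an integer divisible by $8$. This signal reaches the wall at $(w,w)$. After $w/8$ steps the returning signal reaches the axis, and creates $\tau$ at height
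\begin{equation}\label{e.deliver}
(s+\mu x)/8.
\end{equation}
Both paths stay in $\Delta_R$ by convexity. In particular, (M0) creates the ideal tokens of round $0$.

Suppose the ideal tokens of a round $j<k$ are present. Write $u=u_j$ and $v=2^{-c_i(j)}$. Since $c_i(j) \leq j$, both $u$ and $uv$ are multiples of $u2^{-j} = 12 \cdot 16^{k-j}$, and hence of $192$.

The probes in (M1) meet at $(uv/2,\,u-uv/2) \in \Delta_R$. There $s+\mu x$ equals $u(1+v/2)$, $u(1+v)$ or $u(1+2v)$ for $\mu=2,3,5$ respectively. Now take $i=i(q_j)$. If $c_i(j)>0$, then $v \leq 1/2$ and the probes in (M2) meet at $(uv,\,u-uv) \in \Delta_R$. If $c_i(j)=0$, then the probes in (M3) meet on the wall at $(u/2,u/2)$. In both cases $s+x=u$.

In all cases $s+\mu x$ is a multiple of $96$, so $8$ divides $w$. By \eqref{e.deliver}, the ideal tokens of round $j+1$ are present.

In round $k$, the heights of $\type{X}_3$ and $\type{T}_{q_k}$ differ by $u_k2^{-k}=12$. So (M4) raises an alarm, which runs down the axis to $(0,0)$.
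\end{proof}

\begin{lemma}\label{l.grow}
\moniker{Growth}
Suppose the machine does not halt. If the plane $y=96$ is framed in a closed set, then so is every plane $y \geq 96$.
\end{lemma}

\begin{proof}
Suppose the planes $96,\ldots,Y$ are framed, and choose $R=96 \cdot 16^k$ with $R \leq Y<16R$. By Lemma~\ref{l.run}, $\type{Permit}$ is present at $(0,0,R)$. Write $Y-R = b_1+\cdots+b_R$ with $0 \leq b_i \leq 15$. Any integer $0 \leq x \leq Y$ can be written as $a_1+\cdots+a_R$ with $0 \leq a_i \leq b_i+1$.

The steps $(a_i,b_i+1,b_i)$ lead from $(0,0,R)$ to $(x,Y,Y)$. Each site on the way lies in the triangle of a framed plane, so it carries $\type{Fuel}$. By (F3), $\type{Permit}$ is present at $(x,Y,Y)$. By (F1), the plane $Y+1$ is framed.
\end{proof}

\subsection{Arbitrary seeds}

We now consider the closure of an arbitrary seed supported in $[-N,N]^3$, where $N \geq 1$. Nothing appears in the planes $y<-N$. The rules (F1) and (F2) preserve the inequalities
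\begin{equation}\label{e.inv}
\begin{array}{ll}
\type{Base},\ \type{Left},\ \type{Right}: & |s-y| \leq 2N, \\
\type{Left}: & |x| \leq N, \\
\type{Right}: & |x-s| \leq 2N, \\
\type{Base},\ \type{Fuel}: & x \geq -N, \quad x-s \leq 2N, \quad s-y \leq 2N.
\end{array}
\end{equation}
So in each plane only finitely many sites carry the frame or $\type{Fuel}$. Signals move only from sites that carry $\type{Fuel}$, and every other rule creating a signal or token does so at the site of a premise. Hence each plane contains finitely many signals and tokens.

\begin{lemma}\label{l.noalarm}
\moniker{Blurred Runs}
Suppose the machine halts. Then for all sufficiently large $R$, the plane $y=R$ of the closure contains no alarm.
\end{lemma}

\begin{proof}
Let the machine halt after $T$ steps, and take $R>N$, so that the plane misses the seed. The constants implied by $O(N)$ below are absolute. By \eqref{e.inv}, $\type{axis}$ and all tokens lie in the strip $|x| \leq N$, and $\type{wall}$ lies in the strip $|x-s| \leq 2N$.

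Suppose that $\type{out}(\tau,\mu)$ starts at $(x,s)$ and leads to a token. The quantity $x-s$ increases along this signal, so
\begin{equation}\label{e.inside}
x-s \leq 2N.
\end{equation}
The outgoing signal conserves $s+\mu x$, and the returning signal conserves $8s-(7-\mu)x$. These two quantities differ by $7(s-x)$, which is $O(N)$ on the wall. So the token has height $(s+\mu x)/8+O(N)$.

We claim that, for a suitable absolute constant $\Lambda$ and all large $R$, the height of every token is within $\Lambda N$ of the height of an ideal token of the same type from one of the rounds $0,\ldots,T$. We use induction on the length of a derivation. For the tokens created through (M0), the claim follows from \eqref{e.inv}.

Any other token is created through (M1), (M2) or (M3). The two probes involved are $\type{probe}(\type{T}_q,1)$ from a token of height $\beta$, and $\type{probe}(\type{X}_i,\nu)$ from a token of height $\alpha$, where $\nu \in \{2,3\}$. They meet at a site with
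\[ x = \frac{\alpha-\beta}{\nu-1}+O(N), \qquad s = \beta-x+O(N), \qquad x \geq -N. \]
Together with \eqref{e.inside} this gives
\[ -O(N) \leq \frac{\alpha-\beta}{\nu-1} \leq \frac{\beta}{2}+O(N). \]
In case (M3) the meeting is on the wall, so the second inequality is an equality up to $O(N)$.

Let $\alpha^*,\beta^*$ be the ideal heights supplied by the inductive hypothesis. There are finitely many ideal heights, and each is a fixed multiple of $R$. So for large $R$ we have exactly
\[ 0 \leq \frac{\alpha^*-\beta^*}{\nu-1} \leq \frac{\beta^*}{2}, \]
with equality on the right in case (M3).

In particular $\beta^* \leq \alpha^* \leq 2\beta^*$. The heights of round $j$ lie in $[u_j,2u_j]$, and $u_{j+1}=u_j/8$, so $\alpha^*$ and $\beta^*$ belong to the same round $j$. Then $q=q_j$, and $j<T$ because $q$ is nonhalting. Moreover $c_i(j)>0$ in case (M2), and $c_i(j)=0$ in case (M3). So the rule being applied is one that the machine itself follows at this step.

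The new token has height
\[ \frac{(1-\kappa)\beta+\kappa\alpha}{8}+O(N), \qquad \kappa = \frac{\mu-1}{\nu-1} \in \{0,\tfrac12,1,2\}. \]
Substituting $\alpha^*,\beta^*$ in the main term gives the ideal height for round $j+1$. The error is at most $\frac38 \Lambda N+O(N)$, which is at most $\Lambda N$ if $\Lambda$ was chosen large enough. This proves the claim.

An ideal height of $\type{X}_3$ never equals an ideal height of a state token, so they differ by at least a fixed positive multiple of $R$. For large $R$ this exceeds $2\Lambda N+12$, and (M4) never applies.
\end{proof}

\begin{theorem}\label{t.rules}
The rule set is bounded if and only if the machine halts.
\end{theorem}

\begin{proof}
If the machine does not halt, then Lemma~\ref{l.grow} gives a finite set with infinite closure.

If it halts, then by Lemma~\ref{l.noalarm} the closure of a finite seed contains finitely many alarms. Every $\type{Permit}$ is obtained from the seed or from an alarm by a sequence of steps (F3). Each step increases $s-y$ by one, and by \eqref{e.inv} it starts from a site with $s-y \leq 2N$. So there are finitely many $\type{Permit}$s, and by (F1) the frame is finite. All other types lie in planes that meet the seed or the frame, and are finite in number in each plane.
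\end{proof}

\section{Sandpiles and toppling networks}
\label{s.sand}

Let $\Gamma$ be a graph with a positive integer $r(v)$ at each vertex. Call a set of vertices \emph{closed} if it contains each vertex $v$ that has at least $r(v)$ neighbors in the set.

\begin{lemma}\label{l.wiring}
\moniker{Wiring}
From a rule set and an integer $d \geq 3$ one can compute a periodic induced subgraph $\Gamma \subset \Z^d$ of degree at most $4$, and a periodic function $r:\Gamma \to \{1,2,3\}$, with the following properties.
\begin{enumerate}
\item[(i)] Each site outside $\Gamma$ has at most two neighbors in $\Gamma$.
\item[(ii)] Every finite subset of $\Gamma$ has finite closure if and only if the rule set is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build an abstract periodic graph. Represent each pair (type, site) by a path of vertices with $r=1$, long enough that each edge attached below can use its own vertex. For each instance of a rule with $k$ premises, take a \emph{gate} vertex with $r=k$ and join it to the path of the conclusion. For each premise take a \emph{diode} vertex with $r=2$. Join it to the gate by one edge, and to the path of the premise by two edges.

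The pairs whose paths lie in a closed set of vertices form a closed set of pairs. Conversely, let $I$ be a closed set of pairs. Take the paths of $I$, the diodes whose premises are in $I$, and the gates $v$ with at least $r(v)$ neighbors among these. An omitted diode has at most one neighbor in this set. A gate in this set whose conclusion were not in $I$ would have all its premises in $I$, which is impossible. So the set is closed, and it is finite when $I$ is. Every finite set of vertices lies in the set obtained in this way from the closure of finitely many pairs. This proves (ii) for the abstract graph.

Subdividing edges by vertices with $r=1$ preserves (ii). Indeed, closed sets restrict to closed sets, and a closed set extends to a closed set by adding the interior vertices of each edge that has an endpoint in it.

Draw the graph periodically in $\R^3$, using axis-parallel polygonal edges with rational corners. In general position the edges are disjoint except at their endpoints. Rescale so that the drawing is a union of edges of the grid $(4\Z)^3$, and let $\Gamma$ consist of its lattice points. For $d>3$, take the product with $(4\Z)^{d-3}$.

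Two adjacent lattice points on the lines of the grid $(4\Z)^d$ lie on a common grid edge, and one of them is interior to it. So $\Gamma$ is an induced subgraph. A site outside $\Gamma$ has at most one neighbor in $\Gamma$ if it lies on a grid line. Otherwise it has at most two neighbors on grid lines. This proves (i).
\end{proof}

The \emph{sandpile} on $\Z^d$ is the toppling network with all thresholds $2d$, in which a toppling sends one chip to each neighbor. Its initial state $q$ is called a \emph{background}. Following \cite{FLP10}, $q$ is \emph{robust} if for every $n$, adding $n$ chips at the origin causes only finitely many sites to topple. With $\Delta u(z) = \sum_{z' \sim z}(u(z')-u(z))$, condition \eqref{e.least} reads
\begin{equation}\label{e.stable}
q+\xi+\Delta u \leq 2d-1.
\end{equation}

Given $\Gamma$ as in Lemma~\ref{l.wiring}, let $q=2d-r$ on $\Gamma$ and $q=0$ elsewhere. The next lemma shows that the empty sites can absorb any input. Its proof uses a minimum of one-dimensional profiles, as in \cite{FLP10}.

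\begin{lemma}\label{l.absorb}
If the rule set is bounded, then for every input $\xi$ there is a finitely supported $u : \Z^d \to \N$ satisfying \eqref{e.stable}.
\end{lemma}

\begin{proof}
Choose $N$ so that $\xi \leq N$ and $\xi$ is supported in $[-N,N]^d$. Let $g(j)=N(j+1)$ for $0 \leq j \leq N$, and $g(j)=\max(g(j-1)-1,0)$ for $j>N$. The function $f(i)=\sum_{j \geq |i|} g(j)$ on $\Z$ has finite support. Its second difference is at most $1$ everywhere and at most $-N$ on $[-N,N]$.

Let $w(z) = \min_j f(z_j)$, which also has finite support. If $j$ attains the minimum at $z$, then $\Delta w(z)$ is at most the second difference of $f$ at $z_j$. Hence $\xi+\Delta w \leq 1$ everywhere.

Let $\Omega$ be the finite set where $\xi+\Delta w \neq 0$. Let $H \subset \Gamma$ be a finite closed set containing every vertex of $\Gamma$ that is in or adjacent to $\Omega$, and put $u=w+\one_H$. We check that
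\[
q+\Delta \one_H \leq
\begin{cases}
3 & \text{on } H, \\
2 & \text{off } \Gamma, \\
2d-1 & \text{on } \Gamma \setminus H.
\end{cases}
\]
The first bound holds because $\Gamma$ has degree at most $4$, the second by Lemma~\ref{l.wiring}(i), and the third because $H$ is closed. Since $\Omega$ misses $\Gamma \setminus H$, the left side of \eqref{e.stable} is at most $4$ on $\Omega$, and at most $2d-1$ elsewhere.
\end{proof}

\begin{theorem}\label{t.sandpile}
\moniker{Undecidability Of Robustness}
For each $d \geq 3$, no algorithm decides whether a periodic background $q : \Z^d \to \{0,\ldots,2d-1\}$ is robust.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.rules}, it suffices to show that the background $q$ above is robust if and only if the rule set is bounded. If it is bounded, then $q$ is robust by Lemmas~\ref{l.least} and~\ref{l.absorb}.

Otherwise some finite subset of $\Gamma$ has infinite closure. A site that topples $2dk$ times makes each neighbor topple at least $k$ times, so a large enough pile at the origin topples every site of this subset. A vertex $v \in \Gamma$ topples once $r(v)$ of its neighbors have toppled. So the vertices of $\Gamma$ that topple form a closed set, which must be infinite.
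\end{proof}

To pass from infinitely many topplings to infinitely many topplings at one vertex, we add one-way wires.

\begin{theorem}\label{t.toppling}
\moniker{Undecidability For Toppling Networks}
No algorithm decides whether a periodic toppling network on the cubic lattice $\Z^3$ halts on all inputs. This remains true for networks in which no toppling sends more chips than the threshold of its vertex.
\end{theorem}

\begin{proof}
Apply the construction of Lemma~\ref{l.wiring} to the rule set of Section~\ref{s.rules}, with one addition to the abstract graph. For each $z$, add a \emph{collector} vertex $k_z$, with a directed edge from the path of $(\type{Left},z)$ to $k_z$ and a directed edge from $k_z$ to $k_{z-(0,1,1)}$. Draw these edges along with the others. Their interior lattice points also count as collector vertices, and no collector vertex belongs to $\Gamma$.

Each $v \in \Gamma$ has threshold $6$ and initial state $6-r(v)$. When it topples, it sends one chip to each neighbor in $\Gamma$, and one along its collector edge if it has one. Each collector vertex has threshold $1$ and passes its chips forward. All other sites have threshold $1$ and send nothing.

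Suppose the machine halts, and let $\xi$ be any input. Vertices of $\Gamma$ receive no more chips here than in the sandpile, so the function $u$ of Lemma~\ref{l.absorb} satisfies \eqref{e.least} on $\Gamma$. Thus there are finitely many topplings in $\Gamma$, and finitely many chips ever enter the collector. Each of them follows a path with no repeated vertex. So the network halts on $\xi$.

Suppose the machine does not halt. Add six chips to each vertex on the paths that represent the frame of the plane $y=96$. By Lemma~\ref{l.grow}, the path of $(\type{Left},(0,y,y))$ topples for every $y \geq 96$. Each of these paths sends a chip through $k_{(0,0,0)}$, so the network does not halt on this input.
\end{proof}

\section{Concluding Remarks}
\label{s.concluding}

We close with three questions that our constructions leave open.

\subsection*{Planar toppling networks}
Can either of the two extra features in Theorem~\ref{t.plane} be removed? Crossings keep the field separate from the wires that read it. One-shot vertices keep the large values of $B$ from feeding back into the field. Without them, rounding errors would enter $W$, and the exact evaluation of $\theta$ would no longer apply. Removing both features would answer the question of \cite{BL16b} in its original form.

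\subsection*{Explosions}
A background is \emph{explosive} if some finite input makes every site topple infinitely often \cite{FLP10}. The backgrounds of Theorem~\ref{t.sandpile} are never explosive, because the function $w+\one_\Gamma$ always satisfies \eqref{e.stable}. Is explosiveness of periodic backgrounds decidable in dimension $d \geq 3$?

\subsection*{Degree of unsolvability}
All three of our reductions send halting machines to networks that behave well on every input. They show that each problem is at least as hard as the halting problem, but they do not locate it in the arithmetical hierarchy. For example, robustness is a $\Pi^0_2$ property by its definition. Is it $\Pi^0_2$-complete, or does every robust periodic background have a finite certificate?

\begin{thebibliography}{HLW15}

\bibitem[AB01]{AB01} Eugene Asarin and Ahmed Bouajjani, Perturbed Turing machines and hybrid systems, \emph{Proc.\ 16th IEEE Symposium on Logic in Computer Science}, 2001.

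\bibitem[BL16a]{BL16a} Benjamin Bond and Lionel Levine, Abelian networks I. Foundations and examples, \emph{SIAM J. Discrete Math.} 30:856--874, 2016.

\bibitem[BL16b]{BL16b} Benjamin Bond and Lionel Levine, Abelian networks II. Halting on all inputs, \emph{Selecta Math.} 22:319--340, 2016. arXiv:1409.0169

\bibitem[Cai15]{Cai15} Hannah Cairns, Some halting problems for abelian sandpiles are undecidable in dimension three. arXiv:1508.00161

\bibitem[Dha99]{Dha99} Deepak Dhar, The abelian sandpile and related models, \emph{Physica A} 263:4--25, 1999.

\bibitem[DL04]{DL04} J\'er\^ome Durand-Lose, Abstract geometrical computation: Turing-computing ability and unpredictable accumulations, LIP Research Report RR-2004-09, 2004.

\bibitem[FLP10]{FLP10} Anne Fey, Lionel Levine and Yuval Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} 138:143--159, 2010. arXiv:0901.3805

\bibitem[G\'ac23]{Gac23} Peter G\'acs, Probabilistic cellular automata with Andrei Toom. arXiv:2306.13226

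\bibitem[HLW15]{HLW15} Alexander E. Holroyd, Lionel Levine and Peter Winkler, Abelian logic gates. arXiv:1511.00422

\bibitem[Lev]{Lev} Lionel Levine, Open problem: Is there an algorithm to decide whether a periodic sandpile in $\Z^2$ is explosive? MSRI open problem note.

\bibitem[Lup26]{Lup26} Ernesto Lupercio, The arithmetic of sandpile avalanches on the square lattice. arXiv:2612.09288

\bibitem[Min67]{Min67} Marvin Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[MN99]{MN99} Cristopher Moore and Martin Nilsson, The computational complexity of sandpiles, \emph{J. Stat. Phys.} 96:205--224, 1999.

\end{thebibliography}
\end{document}
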